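\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf F}
\newcommand{\rLie}{\mathsf{Lie}^r}
\newcommand{\srLie}{\mathsf{sLie}^r}
\newcommand{\sorLie}{\mathsf{s}_0\mathsf{Lie}^r}
\newcommand{\sVect}{\mathsf{sVect}}
\newcommand{\trcoalg}{\mathsf{CoAlg}^{tr}}
\newcommand{\sotrcoalg}{\mathsf{s}_0\mathsf{CoAlg}^{tr}}
\newcommand{\sitrcoalg}{\mathsf{s}_1\mathsf{CoAlg}^{tr}}
\newcommand{\sL}{s\mathcal{L}}
\newcommand{\sCA}{s\mathcal{CA}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\barW}{\overline{W}}
\newcommand{\LQ}{\mathbb{L}Q}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\Sym}{Sym}

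\numberwithin{equation}{subsection}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lmm}[equation]{Lemma}
\newtheorem{varthm}{Theorem}
\renewcommand{\thevarthm}{\Alph{varthm}}
\newtheorem*{varcor}{Corollary}

\title[Koszul duality for simplicial restricted Lie algebras]{A short proof of Koszul duality for simplicial restricted Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kk$ be a perfect field of characteristic $p>0$. N.~Konovalov identified the homotopy theory of reduced simplicial truncated coalgebras over $\kk$ with a localization of the homotopy theory of simplicial restricted Lie algebras. He also showed that a connected Lie algebra is local exactly when its homotopy groups are derived complete with respect to the $p$-operation.

We give a short proof of both results. The unit of the duality is a weak equivalence because, after a shift of degree, its composite with the projection to indecomposables is an isomorphism. The local objects are found by means of a mapping telescope and a tower of central extensions. Homotopy excision, the Hurewicz theorem, and the Serre spectral sequence are not needed.
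\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over the rationals, connected differential graded Lie algebras and simply connected differential graded cocommutative coalgebras have the same homotopy theory, by a theorem of D.~Quillen~\cite[Theorem~I]{Qui69}. In~\cite{Kon24}, N.~Konovalov found a counterpart in characteristic $p$. It relates simplicial restricted Lie algebras to simplicial truncated coalgebras, and it holds only after the Lie algebras are completed. He used this completion in his work on the Goodwillie tower~\cite{Kon23}.

The only proof of this duality known to us occupies Sections~2--5 of~\cite{Kon24}. It adapts the bisimplicial argument of D.~Stevenson~\cite{Ste12} to coalgebras. It then develops homotopy excision, Hurewicz theorems, classifying objects for principal fibrations, and a Serre spectral sequence for restricted Lie algebras. Here we prove the same statements, in the same generality, without these tools.

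\subsection{Results}\label{sec:results}
Fix a perfect field $\kk$ of characteristic $p>0$. Let $\rLie$ be the category of restricted Lie algebras over $\kk$. We write $\xi$ for the $p$-operation and $U^r$ for the restricted enveloping algebra. A cocommutative coalgebra $C$ with a coaugmentation $1\in C$ is \emph{truncated} if $f^p=0$ in the dual algebra $C^*$ whenever $f(1)=0$. Such coalgebras form a category $\trcoalg$. Let $\sotrcoalg$ be the category of \emph{reduced} simplicial truncated coalgebras, that is, those with $C_0=\kk$.

The classifying complex $\barW$, recalled in Section~\ref{sec:kan}, gives S.~Priddy's functor $\barW U^r\colon\srLie\to\sotrcoalg$ from~\cite{Pri70}. The statements below are the first four theorems of~\cite[Section~1.1]{Kon24} and their corollary.

\begin{varthm}\label{thm:A}
There is an adjunction $PG\colon\sotrcoalg\rightleftarrows\srLie\colon\barW U^r$ whose unit $\eta\colon C\to\barW U^rPG(C)$ is a weak equivalence for every $C$.
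\end{varthm}

A map $f$ in $\srLie$ is an \emph{$\kk$-equivalence} if $\barW U^r(f)$ is a weak equivalence. Let $\sL$ and $\sCA_0$ be the $\infty$-categories obtained from $\srLie$ and $\sotrcoalg$ by inverting weak equivalences. An object $Z\in\sL$ is \emph{$\kk$-complete} if $\map_{\sL}(-,Z)$ sends $\kk$-equivalences to equivalences. These objects span a full subcategory $\sL_\xi$.

The category $\srLie$ carries Quillen's model structure, which is simplicial, combinatorial, and right proper; see Section~\ref{sec:loc}. The next theorem translates our definitions into the model-categorical language of~\cite{Kon24}. We use it for nothing else.

\begin{varthm}\label{thm:B}
There are left proper simplicial combinatorial model structures
\begin{enumerate}
\item on $\srLie$, with Quillen's cofibrations and with the $\kk$-equivalences as weak equivalences;
\item on $\sotrcoalg$, with the injections as cofibrations and with the usual weak equivalences.
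\end{enumerate}
The fibrations of the first are fibrations in Quillen's structure, and its fibrant objects are the $\kk$-complete ones. The underlying $\infty$-categories are $\sL_\xi$ and $\sCA_0$.
\end{varthm}

\begin{varthm}\label{thm:C}
The $\infty$-categories $\sL$, $\sL_\xi$, and $\sCA_0$ are presentable. The inclusion $\sL_\xi\subset\sL$ has a left adjoint $L_\xi$, which inverts exactly the $\kk$-equivalences, and $\barW U^r$ induces an equivalence $\sL_\xi\simeq\sCA_0$.
\end{varthm}

Let $\kk\{\xi\}$ be the twisted polynomial ring, in which $\xi a=a^p\xi$ for $a\in\kk$. For $L\in\srLie$, the operation $\xi\colon L\to L$ is a pointed simplicial map with $\xi(ax)=a^p\xi(x)$. It therefore makes $\pi_nL$ a left $\kk\{\xi\}$-module for $n\geq1$. A module $M$ is \emph{derived $\xi$-complete} if the left derived functors $\mathsf L_i$ of $M\mapsto\widehat M=\lim_rM/\xi^rM$ satisfy $M\xrightarrow{\cong}\mathsf L_0M$ and $\mathsf L_1M=0$.

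\begin{varthm}\label{thm:D}
Suppose that $L\in\srLie$ is connected, i.e. $\pi_0L=0$. Then $L$ is $\kk$-complete if and only if $\pi_nL$ is derived $\xi$-complete for every $n\geq1$.
\end{varthm}

Let $\sCA_1\subset\sCA_0$ consist of the coalgebras with $\pi_1=0$. Let $\sL_{\xi,0}\subset\sL$ consist of the connected objects with derived $\xi$-complete homotopy groups.

\begin{varcor}
The functor $\barW U^r$ induces an equivalence $\sL_{\xi,0}\simeq\sCA_1$. The same $\infty$-category is obtained by inverting weak equivalences in the category $\sitrcoalg$ of simplicial truncated coalgebras with $C_0=C_1=\kk$.
\end{varcor}

\subsection{Methods and earlier work}
The simplification comes from three steps.

First, we apply $\barW$ only to a Hopf algebra $GC$ which is a tensor algebra in each degree. Up to a shift, $\barW GC$ is then equivalent to the indecomposables of $GC$, and these are a shift of $C$ itself. This gives Theorem~\ref{thm:A}. The idea of performing Kan's construction in $\trcoalg$ and the formula for $G$ are Konovalov's. The comparison with indecomposables goes back to~\cite[Proposition~3.5]{Pri70}; it appears in~\cite{Kon24} too, but is not applied to the unit there. The corresponding computation of the abelianized loop group is due to D.~Kan~\cite{Kan58}.

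Second, the telescope of $x\mapsto\xi(x)$ on the free restricted Lie algebra on one generator is $\kk$-equivalent to zero. Mapping it into an $\kk$-complete object gives the necessity in Theorem~\ref{thm:D}. So we never compute a completion, which is what the Serre spectral sequence does in~\cite{Kon24}. The telescope plays the part of the Moore space $M(\mathbf Z[1/p],1)$ in the $p$-completion of spaces, cf.~\cite{BK72,Far96}. A variant of it, modelled on the locally free acyclic groups of A.~Heller and of~\cite{BC99}, gives the Corollary.

Third, the Postnikov tower of a connected object can be refined to a tower of strict central extensions, and a central extension is a homotopy fiber by an explicit formula. This gives the sufficiency. Both constructions are familiar for simplicial groups; the first uses the Eilenberg subcomplexes of~\cite[\S8]{May67}. The induction along the tower and the treatment of Eilenberg--MacLane objects follow~\cite[Section~5.3]{Kon24}, which follows the case of spaces~\cite{MP12}.

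No result of~\cite{Kon24} is used in the proofs. We do not revisit the applications in that paper, nor its computation of $\pi_*L_\xi L$ for an incomplete $L$.

\subsection{Organization}
Section~\ref{sec:alg} identifies restricted Lie algebras with group objects in $\trcoalg$. Section~\ref{sec:koszul} proves Theorems~\ref{thm:A}, \ref{thm:C}, and~\ref{thm:B}, in this order. Section~\ref{sec:homotopy} constructs the tower of central extensions, and Section~\ref{sec:complete} proves Theorem~\ref{thm:D} and the Corollary.

\subsection{Notation}
A \emph{weak equivalence} is a map inducing an isomorphism on the homotopy groups of the underlying simplicial vector spaces, and an object is \emph{acyclic} if these groups vanish. We write $\W$ and $\W_\kk$ for the classes of weak equivalences and $\kk$-equivalences. Functors and tensor products are applied to simplicial objects degreewise. The normalized complex is $N_nV=\bigcap_{i\geq1}\ker d_i$, with differential $d_0$. For a coaugmented coalgebra $C$ with counit $\e$ we put $\overline C=\ker\e$. The tensor algebra and the free restricted Lie algebra on $V$ are $T(V)$ and $L^r(V)$, so that $U^rL^r(V)=T(V)$. Ideals of restricted Lie algebras are required to be closed under $\xi$.

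\section{Algebraic background}\label{sec:alg}
This section contains the algebra needed for Kan's construction. The material is classical, cf.~\cite[Proposition~4.20]{MM65} and~\cite[Section~2]{Kon24}. We prove everything except the Milnor--Moore theorem.

\subsection{Truncated coalgebras}\label{sec:trunc}
Every coalgebra is the filtered union of its finite-dimensional subcoalgebras~\cite[Theorem~2.2.1]{Swe69}, and truncatedness can be tested on these. It passes to coaugmented subcoalgebras, to quotients, and to sums of subcoalgebras. It also passes to tensor products, because the $p$-th power is a ring endomorphism of $C^*\otimes D^*$. Thus $\trcoalg$ has the zero object $\kk$, has finite products given by $\otimes$, and has colimits, which are preserved by $C\mapsto\overline C$.

Let $\delta_n\colon C\to\overline C^{\otimes n}$ be the iterated comultiplication followed by the projection $x\mapsto x-\e(x)1$ in each factor. For $f_1,\dots,f_n\in C^*$ vanishing at $1$ we have
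\begin{equation}\label{eq:delta}
(f_1\otimes\dots\otimes f_n)(\delta_nx)=(f_1\cdots f_n)(x).
\end{equation}
A nil ideal of a finite-dimensional commutative algebra is nilpotent. Hence a truncated coalgebra is \emph{conilpotent}: each $x$ has $\delta_nx=0$ for large $n$.

\subsection{Primitively generated Hopf algebras}
A group object in $\trcoalg$ is a Hopf algebra whose underlying coalgebra is truncated. We call it a \emph{truncated Hopf algebra}. A bialgebra generated as an algebra by a truncated subcoalgebra $C\ni1$ is truncated, being the sum of the images of the coalgebras $C^{\otimes n}$.

\begin{prop}\label{prop:MM}
The functor $U^r$ and the functor $P$ of primitive elements are inverse equivalences between $\rLie$ and the category of truncated Hopf algebras.
\end{prop}

\begin{proof}
By~\cite[Theorem~6.11]{MM65}, they are inverse equivalences between $\rLie$ and the Hopf algebras generated by primitive elements. Such a Hopf algebra $H$ is truncated, since $\kk\oplus PH$ is.

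Conversely, let $H$ be truncated. We show by induction on $n$ that an element $x$ with $\delta_{n+1}x=0$ is a polynomial in primitive elements. For $n=0$ it is a scalar. Let $n\geq1$. Applying $\delta_2$ to any one factor of $\delta_nx$ gives $\delta_{n+1}x=0$, so $\delta_nx\in(PH)^{\otimes n}$. Choose an ordered basis $(e_i)$ of $PH$, and extend its coordinate functionals to elements $f_i\in H^*$ with $f_i(1)=0$. By~\eqref{eq:delta}, the coordinates of $\delta_nx$ are the numbers $f^\alpha(x)$, where $\alpha$ is a multi-index with $|\alpha|=n$. Only finitely many are non-zero, and $f^\alpha=0$ if some $\alpha_i\geq p$. An ordered monomial $e^\beta$ with $|\beta|=n$ has $\delta_{n+1}e^\beta=0$, and $f^\alpha(e^\beta)$ equals $\alpha!$ for $\alpha=\beta$ and $0$ otherwise. Therefore $\delta_n$ kills
\[
x-\sum_{|\alpha|=n,\ \text{all }\alpha_i<p}\frac{f^\alpha(x)}{\alpha!}\,e^\alpha,
\]
and the inductive hypothesis applies.
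\end{proof}

\begin{lmm}\label{lem:free}
The free group object on $C\in\trcoalg$ exists, and as an augmented algebra it is $T(\overline C)$.
\end{lmm}

\begin{proof}
Extend the comultiplication and counit of $C=\kk\oplus\overline C$ multiplicatively to $T(\overline C)$. This bialgebra is generated by $C$, so it is truncated. By conilpotence, the convolution series $\sum_{n\geq0}(1\e-\id)^{*n}$ is finite on each element and defines an antipode. A map of coaugmented coalgebras from $C$ to a Hopf algebra extends uniquely to an algebra map on $T(\overline C)$. The extension respects the coalgebra structure, as one checks on generators.
\end{proof}

\section{Koszul duality}\label{sec:koszul}
Section~\ref{sec:kan} proves Theorem~\ref{thm:A}, and Section~\ref{sec:loc} deduces Theorem~\ref{thm:C} from it. Section~\ref{sec:model} supplies the model structures and is not used afterwards.

\subsection{Kan loop group functor}\label{sec:kan}
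We recall some formulas from~\cite[\S\S18, 21, 26, 27]{May67}. For a simplicial group $H$, the reduced simplicial set $\barW H$ has $n$-simplices $h=(h_{n-1},\dots,h_0)\in H_{n-1}\times\dots\times H_0$ and operators
\begin{equation}\label{eq:W}
\begin{aligned}
d_0h&=(h_{n-2},\dots,h_0),\qquad d_nh=(d_{n-1}h_{n-1},\dots,d_1h_1),\\
d_ih&=(d_{i-1}h_{n-1},\dots,d_1h_{n-i+1},\,h_{n-i-1}\cdot d_0h_{n-i},\,h_{n-i-2},\dots,h_0),\\
s_jh&=(s_{j-1}h_{n-1},\dots,s_0h_{n-j},\,1,\,h_{n-j-1},\dots,h_0),
\end{aligned}
\end{equation}
where $0<i<n$ and $0\leq j\leq n$. Let $X$ be a reduced simplicial set. Taking the leftmost coordinate identifies maps $X\to\barW H$ with \emph{twisting functions}, that is, families $\tau\colon X_{n+1}\to H_n$ with $\tau s_0=1$ and
\begin{equation}\label{eq:twist}
d_0\tau=(\tau d_0)^{-1}\cdot(\tau d_1),\qquad d_i\tau=\tau d_{i+1}\ \ (i\geq1),\qquad s_i\tau=\tau s_{i+1}\ \ (i\geq0).
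\end{equation}
The loop group $GX$ is generated in degree $n$ by symbols $\tau x$, $x\in X_{n+1}$, subject only to $\tau s_0=1$. The operators defined on it by~\eqref{eq:twist} satisfy the simplicial identities.

These formulas make sense in any category with finite products. So a simplicial truncated Hopf algebra $H$ has a classifying complex $\barW H\in\sotrcoalg$ with $(\barW H)_n=H_{n-1}\otimes\dots\otimes H_0$. By the Yoneda lemma, maps $C\to\barW H$ again correspond to twisting functions, now consisting of maps in $\trcoalg$.

\begin{lmm}\label{lem:G}
The functor $\barW$ from simplicial truncated Hopf algebras to $\sotrcoalg$ has a left adjoint $G$ with $(GC)_n=T(\overline C_{n+1}/s_0\overline C_n)$. The twisting function of the unit is the canonical map $\tau\colon C_{n+1}\to(GC)_n$.
\end{lmm}

\begin{proof}
Let $(GC)_n$ be the free group object on the cokernel of $s_0\colon C_n\to C_{n+1}$. The right-hand sides in~\eqref{eq:twist} become trivial after composing with $s_0$, so they define homomorphisms $d_i$ and $s_i$ on $(GC)_n$. For $D\in\trcoalg$ put $X=\Hom(D,C)$. The homomorphisms $(GX)_n\to\Hom(D,(GC)_n)$ given by $\tau x\mapsto\tau\circ x$ commute with these operators. Taking $D=C_{n+1}$ and $x=\id$, we see that the simplicial identities hold after composing with $\tau$. Hence they hold on $(GC)_n$. By construction, maps $GC\to H$ correspond to twisting functions.
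\end{proof}

For $C\in\sotrcoalg$, the \emph{d\'ecalage} $\Dec C$ is $C_{n+1}$ in degree $n$, with operators $d_{i+1}$ and $s_{i+1}$. The extra degeneracy $s_0$ contracts it onto $C_0=\kk$. Define a simplicial vector space $\Omega C$ by the exact sequence
\[
0\to\Omega C\to\Dec C\xrightarrow{d_0}C\to0.
\]
Then $\pi_n\Omega C\cong\pi_{n+1}C$ for $n\geq0$. Since $\pi_0C=\kk$, the functor $\Omega$ preserves and reflects weak equivalences.

Let $H$ be a simplicial truncated Hopf algebra with augmentation ideal $I$, and put $QH=I/I^2$ and $WH=\Dec\barW H$. By~\eqref{eq:W}, right multiplication on the first factor of $(WH)_n=H_n\otimes(\barW H)_n$ makes $WH$ a simplicial right $H$-module. It is degreewise free, and the counit $WH\to\kk$ is a weak equivalence of $H$-modules. The map $d_0\colon WH\to\barW H$ is $\e\otimes\id$, so
\begin{equation}\label{eq:tensor}
\barW H=WH\otimes_H\kk,\qquad\Omega\barW H=WH\cdot I=WH\otimes_HI.
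\end{equation}
The counit of $WH$ therefore induces a natural map
\[
\rho\colon\Omega\barW H=WH\otimes_HI\longrightarrow\kk\otimes_HI=QH.
\]
Explicitly, $\rho$ takes the leftmost coordinate $\id\otimes\e\colon H_n\otimes(\barW H)_n\to H_n$ and reduces it modulo $I^2$. We need the following standard fact, cf.~\cite[Section~II.6]{Qui67}.

\begin{lmm}\label{lem:tensor}
Let $A\to A'$ be a weak equivalence of simplicial algebras, and let $X\to X'$ and $Y\to Y'$ be compatible weak equivalences of right and left modules. Suppose that one of $X,Y$ and one of $X',Y'$ is degreewise free. Then $X\otimes_AY\to X'\otimes_{A'}Y'$ is a weak equivalence.
\end{lmm}

\begin{proof}
Consider the bar construction $B_{s,t}=X_t\otimes A_t^{\otimes s}\otimes Y_t$. For fixed $t$ it resolves $X_t\otimes_{A_t}Y_t$, because the higher Tor groups vanish. So its diagonal maps to $X\otimes_AY$ by a weak equivalence, and likewise for $B'$. For fixed $s$, the map $B\to B'$ is a weak equivalence by the K\"unneth formula. Hence it is one on diagonals.
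\end{proof}

\begin{prop}\label{prop:rho}
The functor $\barW$ preserves weak equivalences. If each augmented algebra $H_n$ is a tensor algebra, then $\rho\colon\Omega\barW H\to QH$ is a weak equivalence.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:tensor} to~\eqref{eq:tensor}. For the second claim, note that the augmentation ideal $T(V)\otimes V$ of $T(V)$ is a free left module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Proposition~\ref{prop:MM} and Lemma~\ref{lem:G}, the functor $PG$ is left adjoint to $\barW U^r$, with unit $\eta\colon C\to\barW GC$. Consider the composite
\[
\Omega C\xrightarrow{\ \Omega\eta\ }\Omega\barW GC\xrightarrow{\ \rho\ }QGC.
\]
The leftmost coordinate of $\eta$ is $\tau$, so in degree $n$ this is the projection
\[
\ker(d_0\colon\overline C_{n+1}\to\overline C_n)\longrightarrow\overline C_{n+1}/s_0\overline C_n.
\]
It is an isomorphism because $d_0s_0=\id$. By Proposition~\ref{prop:rho}, the map $\rho$ is a weak equivalence. Hence so are $\Omega\eta$ and $\eta$.
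\end{proof}

\subsection{Localization}\label{sec:loc}
By~\cite[Section~II.4, Theorem~4]{Qui67}, the category $\srLie$ has a simplicial model structure whose weak equivalences and fibrations are those of the underlying simplicial sets. Surjections are fibrations, so all objects are fibrant and the structure is right proper. It is combinatorial, with generating cofibrations $L^r(\kk\partial\Delta^n)\to L^r(\kk\Delta^n)$. Thus a relative cell complex $L\to L'$ has $L'_n=L_n\sqcup L^r(V_n)$ in each degree. The underlying $\infty$-category of a simplicial combinatorial model category is its localization at the weak equivalences, and it is presentable~\cite[1.3.4.20, 1.3.4.22]{HA}. In particular, $\sL$ is presentable.

For $L\in\rLie$, let $QL$ be the quotient of $L$ by the span of all $[x,y]$ and $\xi(x)$. The presentation of $U^rL$ shows that $QL=QU^rL$. The functor $Q$ is left adjoint to the functor $\triv$, which gives a vector space the zero bracket and the zero $p$-operation. Since $\triv$ preserves fibrations and weak equivalences, we obtain a derived adjunction
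\begin{equation}\label{eq:LQ}
\LQ\colon\sL\rightleftarrows\sVect[\W^{-1}]\colon\triv.
\end{equation}

\begin{prop}[cf.~{\cite[Propositions~2.8 and~3.5]{Pri70}}]\label{prop:homology}
A map $f$ in $\srLie$ is an $\kk$-equivalence if and only if $\LQ(f)$ is an equivalence. Moreover, there is a natural isomorphism $\pi_1\barW U^rL\cong Q\pi_0L$.
\end{prop}

\begin{proof}
By the Poincar\'e--Birkhoff--Witt theorem~\cite[Proposition~6.12]{MM65}, the algebra $U^rL$ has a natural exhaustive filtration, starting from $\kk$, with associated graded $\Sym(L)/(x^p\mid x\in L)$. Each graded piece is a functor of the vector space $L$. A weak equivalence of simplicial vector spaces is a simplicial homotopy equivalence, and any functor applied degreewise preserves these. Hence $U^r$ preserves weak equivalences, and so does $\barW U^r$.

We may therefore replace $L$, functorially, by a cell complex. Then each $U^rL_n$ is a tensor algebra, and $\rho\colon\Omega\barW U^rL\to QL\simeq\LQ L$ is a weak equivalence by Proposition~\ref{prop:rho}. This gives the first claim. The second follows since the left adjoint $Q$ commutes with the coequalizer $\pi_0$.
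\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use the following general fact~\cite[5.5.4.16, 5.5.4.15, 5.2.7.12]{HTT}. Let $S$ be the class of maps inverted by a colimit-preserving functor $\mathcal C\to\mathcal D$ of presentable $\infty$-categories. Then the $S$-local objects form a presentable reflective subcategory of $\mathcal C$. The reflection inverts exactly $S$ and identifies this subcategory with $\mathcal C[S^{-1}]$.

Apply this to $\LQ$. Every map in $\sL$ is equivalent to one coming from $\srLie$, so by Proposition~\ref{prop:homology} the local objects are the $\kk$-complete ones. We obtain the functor $L_\xi$ and an equivalence of presentable $\infty$-categories $\srLie[\W_\kk^{-1}]\simeq\sL_\xi$.

By definition, $\barW U^r$ sends $\W_\kk$ to $\W$. By Theorem~\ref{thm:A}, the unit lies in $\W$. Hence $PG$ sends $\W$ to $\W_\kk$, and the counit lies in $\W_\kk$ by the triangle identity. So the two functors induce inverse equivalences between $\sCA_0$ and $\srLie[\W_\kk^{-1}]$.
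\end{proof}

\subsection{Model structures}\label{sec:model}
We begin with a relative form of Proposition~\ref{prop:rho}.

\begin{lmm}\label{lem:relative}
For a cofibration $i\colon L\to L'$ in $\srLie$, the map $\Omega\barW U^r(i)$ is injective, and $\rho$ induces a weak equivalence from its cokernel to $\coker Q(i)$.
\end{lmm}

\begin{proof}
The claim passes to retracts, so let $i$ be a relative cell complex. Put $H=U^rL$ and $H'=U^rL'$, with augmentation ideals $I$ and $I'$. In each degree, $H'$ is a free product
\[
H*T(V)=\bigoplus_{r\geq0}H\otimes(V\otimes H)^{\otimes r}.
\]
So $H\subset H'$, the right $H$-module $H'$ is degreewise free, and $J=I'/H'I$ is degreewise a free left $H'$-module $H'\otimes V$. By~\eqref{eq:tensor}, the map $\Omega\barW U^r(i)$ is the composite
\[
WH\cdot I\ \subset\ WH'\cdot I\ \subset\ WH'\cdot I'.
\]
The first inclusion is $WH\otimes_HI\to WH'\otimes_HI$, a weak equivalence by Lemma~\ref{lem:tensor}. The second has cokernel $WH'\otimes_{H'}J$. By the same lemma, this maps by a weak equivalence to $\kk\otimes_{H'}J=\coker Q(i)$.
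\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use J.~H.~Smith's theorem in the following form~\cite[A.2.6.14, A.2.6.15]{HTT}. In a locally presentable category, fix a set of generating cofibrations. Let the weak equivalences be the maps inverted by a functor to graded vector spaces which preserves filtered colimits. These data define a left proper combinatorial model structure, provided that
\begin{enumerate}
\item[(a)] maps with the right lifting property for all cofibrations are weak equivalences;
\item[(b)] weak equivalences are stable under pushout along cofibrations.
\end{enumerate}

For $\srLie$, take Quillen's generating cofibrations and the functor $\pi_*\barW U^r$. Condition~(a) holds since $\W\subset\W_\kk$. Condition~(b) follows from Lemma~\ref{lem:relative} and the five lemma, as $\coker Q(i)$ does not change under pushout.

For $\sotrcoalg$ (compare~\cite{Goe95}), take the inclusions of degreewise finite-dimensional objects and the functor $\pi_*$. The category $\trcoalg$ is locally presentable by Section~\ref{sec:trunc}, since its finite-dimensional objects are finitely presentable. So is $\sotrcoalg$, which is reflective and closed under colimits among all simplicial objects. Every simplex lies in a degreewise finite-dimensional subobject $B$, and an inclusion $C\subset C+B$ is a pushout of $C\cap B\subset B$. Hence the cofibrations are the injections, and~(b) holds because it holds in $\sVect$. For a simplicial set $K$, let $C\otimes K$ be the degreewise coproduct of copies of $C$ indexed by $K$, so that $\overline{C\otimes K}=\overline C\otimes\kk K$. A map $f\colon C\to D$ as in~(a) has a section $s$. Lifting against $C\otimes\partial\Delta^1\subset C\otimes\Delta^1$ gives a homotopy $sf\simeq\id$, which proves~(a). The tensoring preserves colimits in each variable, so it extends to a simplicial structure by the adjoint functor theorem.

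We check the simplicial axiom in both cases at once. Let $\Phi$ stand for $Q$ or for $C\mapsto\overline C$. A cofibration $i$ is trivial exactly when $\coker\Phi(i)$ is acyclic; for $Q$ this is Lemma~\ref{lem:relative}. The pushout-product $i\mathbin\square j$ with an injection $j$ of simplicial sets is a cofibration, by Quillen's structure in the first case and by linear algebra in the second. Finally,
\[
\coker\Phi(i\mathbin\square j)=\coker\Phi(i)\otimes\coker\kk(j)
\]
is acyclic if either factor is.

The new structure on $\srLie$ has more trivial cofibrations than Quillen's, hence fewer fibrations. It is simplicial and has the same cofibrant objects, so its fibrant objects are $\kk$-complete. Conversely, let $Z$ be $\kk$-complete and let $Z\to Z'$ be a trivial cofibration to a fibrant object of the new structure. This is an $\kk$-equivalence of $\kk$-complete objects, hence a trivial cofibration in Quillen's structure. There $Z$ is fibrant, so it is a retract of $Z'$ and thus fibrant in the new structure. The underlying $\infty$-categories are $\srLie[\W_\kk^{-1}]\simeq\sL_\xi$ and $\sCA_0$, by Section~\ref{sec:loc}.
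\end{proof}

\section{Homotopy theory of simplicial restricted Lie algebras}\label{sec:homotopy}
In this section we build a connected object from Eilenberg--MacLane objects by central extensions, and we show that a central extension is a homotopy fiber. Since surjections are fibrations, the kernel of a surjection is its homotopy fiber, and the limit of a tower of surjections is its homotopy limit.

\subsection{Postnikov system}\label{sec:postnikov}
We identify left $\kk\{\xi\}$-modules with restricted Lie algebras whose bracket is zero. Let $K(M,n)\in\srLie$ be the simplicial module whose normalized complex is $M$, placed in degree $n$. Its $m$-simplices are the normalized $n$-cocycles on $\Delta^m$ with values in $M$. Therefore \emph{two maps of simplicial sets into $K(M,n)$ are equal if they agree in degree $n$.}

For $L\in\srLie$ and $n\geq1$, the Eilenberg subcomplex $A^n=A^nL$ consists of the simplices killed by all simplicial operators landing in degrees below $n$. It is an intersection of kernels of homomorphisms, hence an ideal. It vanishes in degrees below $n$, and in degree $n$ it is the space $Z_n$ of cycles of $NL$. For $m>n$ it contains $N_mL$, because a map $[j]\to[m]$ with $j<n$ misses some vertex other than $0$. Thus
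\begin{equation}\label{eq:NA}
NA^n=(\dots\to N_{n+2}L\to N_{n+1}L\to Z_n\to0\to\dots).
\end{equation}
By the Dold--Kan correspondence, the projection $Z_n\to\pi_nL$ defines a linear surjection $c\colon A^n\to K(\pi_nL,n)$. Put $B^n=\ker c$, so that $A^{n+1}\subset B^n\subset A^n$.

\begin{prop}\label{prop:postnikov}
Let $L$ be connected and $n\geq1$. Then
\begin{enumerate}
\item $L/A^1$ and $B^n/A^{n+1}$ are acyclic;
\item $B^n$ is an ideal of $L$, and $A^n/B^n$ is a central ideal of $L/B^n$ isomorphic to $K(\pi_nL,n)$.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eq:NA}, the normalized complexes in~(1) are
\[
N_1L/Z_1\xrightarrow{d_0}L_0\qquad\text{and}\qquad N_{n+1}L/Z_{n+1}\xrightarrow{d_0}d_0(N_{n+1}L).
\]
Both maps are isomorphisms, the first because $\pi_0L=0$.

For~(2) it suffices to show that $c\xi=\xi c$ and $c[A^n,L]=0$. Both are equalities of maps into $K(\pi_nL,n)$, so we check them in degree $n$. There the first is the definition of the action of $\xi$ on $\pi_nL$. For the second, consider the linear map
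\[
A^n\otimes L\xrightarrow{[-,-]}A^n\xrightarrow{c}K(\pi_nL,n).
\]
Its source vanishes below degree $n$, so its component of degree $n$ factors through $\pi_n(A^n\otimes L)$. By the K\"unneth formula, this group is $\pi_nL\otimes\pi_0L=0$.
\end{proof}

\subsection{Principal fibrations}
The next lemma provides the $k$-invariants.

\begin{lmm}\label{lem:central}
Let $K\cong K(M,n)$ be a central ideal of $E\in\srLie$. Then $E$ is the fiber of a map $E/K\to K(M,n+1)$ in $\sL$.
\end{lmm}

\begin{proof}
Let $CK$ be the acyclic simplicial module whose normalized complex is $M\xrightarrow{\id}M$, in degrees $n+1$ and $n$. It contains $K$, with quotient $K(M,n+1)$. Since $K$ is central in $E$, its diagonal copy in $E\times CK$ is an ideal. Let $E'$ be the quotient by this ideal. The two projections give short exact sequences in $\srLie$:
\[
0\to CK\to E'\to E/K\to0,\qquad 0\to E\to E'\to K(M,n+1)\to0.
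\]
The first shows that $E'\simeq E/K$, and the second is the required fiber sequence.
\end{proof}

\section{\texorpdfstring{$\kk$}{F}-complete simplicial restricted Lie algebras}\label{sec:complete}
Section~\ref{sec:modules} treats modules and Eilenberg--MacLane objects. Section~\ref{sec:telescope} contains the telescope argument and the proofs of Theorem~\ref{thm:D} and the Corollary. By their definition, the $\kk$-complete objects are closed under limits in $\sL$.

\subsection{Derived \texorpdfstring{$\xi$}{xi}-complete modules}\label{sec:modules}
Division with remainder shows that $\kk\{\xi\}$ is a left principal ideal domain. So every module $M$ has a free resolution $0\to F_1\to F_0\to M\to0$. As $\kk$ is perfect, each $\xi^rM$ is a submodule. The modules $\mathsf L_0M$ and $\mathsf L_1M$ are the cokernel and the kernel of $\widehat F_1\to\widehat F_0$. Hence $M$ is derived $\xi$-complete exactly when $F_\bullet\to\widehat F_\bullet$ is a quasi-isomorphism.

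Write $(M,\xi)$ for the tower of abelian groups $M\xleftarrow{\xi}M\xleftarrow{\xi}\cdots$. The next criterion is the usual one for Ext-$p$-complete abelian groups, cf.~\cite[Chapter~VI]{BK72}.

\begin{lmm}\label{lem:lim}
A module $M$ is derived $\xi$-complete if and only if $\lim(M,\xi)=0$ and $\lim^1(M,\xi)=0$.
\end{lmm}

\begin{proof}
Let $F$ be free. The sequences $0\to F\xrightarrow{\xi^r}F\to F/\xi^rF\to0$ form a short exact sequence of towers, with $(F,\xi)$ on the left and a constant tower in the middle. As $F\to\widehat F$ is injective, we get $\lim(F,\xi)=0$ and $\lim^1(F,\xi)=\widehat F/F$. The resolution of $M$ now gives an exact sequence
\[
0\to\lim(M,\xi)\to\widehat F_1/F_1\to\widehat F_0/F_0\to{\lim}^1(M,\xi)\to0.
\]
The middle map is bijective exactly when $F_\bullet\to\widehat F_\bullet$ is a quasi-isomorphism.
\end{proof}

\begin{lmm}\label{lem:EM}
If $M$ is derived $\xi$-complete, then $K(M,n)$ is $\kk$-complete for all $n\geq0$.
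\end{lmm}

\begin{proof}
Call a module $M$ \emph{good} if all $K(M,n)$ are $\kk$-complete. If $\xi M=0$, then $K(M,n)$ lies in the image of $\triv$, so $M$ is good by~\eqref{eq:LQ} and Proposition~\ref{prop:homology}. An exact sequence $0\to M'\to M\to M''\to0$ gives fiber sequences
\begin{gather*}
K(M,n)\to K(M'',n)\to K(M',n+1),\\
K(M'',n)\to K(M',n+1)\to K(M,n+1)
\end{gather*}
of simplicial modules, and hence in $\sL$. So good modules are closed under extensions and under cokernels of injections. They are also closed under limits of towers of surjections. Therefore, for every module $F$, the modules $F/\xi^rF$ and $\widehat F$ are good. A derived $\xi$-complete module is the cokernel of an injection $\widehat F_1\to\widehat F_0$.
\end{proof}

\subsection{The criterion for \texorpdfstring{$\kk$}{F}-completeness}\label{sec:telescope}
We first draw two consequences of $\kk$-completeness, with no connectivity assumption.

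\begin{prop}\label{prop:telescope}
Let $Z\in\srLie$ be $\kk$-complete. Then
\begin{enumerate}
\item $\pi_nZ$ is derived $\xi$-complete for every $n\geq1$;
\item if $Q\pi_0Z=0$, then $\pi_0Z=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be a vector space, and let $\varphi$ be an endomorphism of $X=L^r(V)$ with $Q\varphi=0$. Regard $X$ as a constant simplicial object. It is cofibrant, and $\map_{\sL}(X,Z)$ is the simplicial set $Y=\Hom_{\rLie}(X,Z_\bullet)=\Hom_\kk(V,Z_\bullet)$, pointed by zero.

Let $X_\infty$ be the colimit of $X\xrightarrow{\varphi}X\xrightarrow{\varphi}\cdots$ in $\sL$. Since $\LQ$ preserves colimits, $\LQ X_\infty\simeq0$. So $0\to X_\infty$ is an $\kk$-equivalence, and
\[
\holim(Y,\varphi^*)\simeq\map_{\sL}(X_\infty,Z)\simeq*.
\]
By the Milnor sequence~\cite[Theorem~IX.3.1]{BK72}, for each $n\geq0$ the map
\[
\pi_n\holim(Y,\varphi^*)\to\lim(\pi_nY,\varphi^*)
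\]
is surjective, and its fiber over the base point is $\lim^1(\pi_{n+1}Y,\varphi^*)$. Hence
\begin{equation}\label{eq:vanish}
\lim(\pi_nY,\varphi^*)=0\quad(n\geq0),\qquad{\lim}^1(\pi_nY,\varphi^*)=0\quad(n\geq1).
\end{equation}

For~(1), let $X$ be free on one generator $x$ and let $\varphi(x)=\xi(x)$. Then $Y=Z$ and $\varphi^*=\xi$, so the claim follows from~\eqref{eq:vanish} and Lemma~\ref{lem:lim}.

For~(2), choose a surjection $q\colon X=L^r(V)\to\pi_0Z$. By assumption, $\pi_0Z$ is spanned by brackets and values of $\xi$, so $q$ maps $\ker(X\to QX)$ onto $\pi_0Z$. Lift $q|_V$ to a linear map $V\to\ker(X\to QX)$. This defines an endomorphism $\varphi$ with $Q\varphi=0$ and $q\varphi=q$. Since $\pi_0Y=\Hom_{\rLie}(X,\pi_0Z)$, the sequence $(q,q,\dots)$ lies in $\lim(\pi_0Y,\varphi^*)$. By~\eqref{eq:vanish} we get $q=0$, and so $\pi_0Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
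The condition is necessary by Proposition~\ref{prop:telescope}(1). Conversely, let $L$ be connected with derived $\xi$-complete homotopy groups. We use Proposition~\ref{prop:postnikov} to show by induction that each $L/A^n$ is $\kk$-complete. This holds for $L/A^1\simeq0$. By Lemma~\ref{lem:central}, the object $L/A^{n+1}\simeq L/B^n$ is the fiber of a map
\[
L/A^n\to K(\pi_nL,n+1).
\]
The target is $\kk$-complete by Lemma~\ref{lem:EM}, which gives the inductive step. Finally, $A^n$ vanishes below degree $n$, so $L$ is the limit of the tower of surjections $(L/A^n)_n$. Hence $L$ is $\kk$-complete.
\end{proof}

\begin{proof}[Proof of the Corollary]
By Theorem~\ref{thm:C} and Proposition~\ref{prop:homology}, the subcategory $\sCA_1$ corresponds to the $\kk$-complete objects $Z$ with $Q\pi_0Z=0$. By Proposition~\ref{prop:telescope}(2), these are the connected $\kk$-complete objects. By Theorem~\ref{thm:D}, they form $\sL_{\xi,0}$.

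For the second claim, let $\sorLie\subset\srLie$ consist of the objects with $L_0=0$. We have $(\barW H)_1=H_0$ and $(GC)_0=T(\overline C_1)$. So the adjunction of Theorem~\ref{thm:A} restricts to $\sitrcoalg$ and $\sorLie$, and as in the proof of Theorem~\ref{thm:C} it induces
\[
\sitrcoalg[\W^{-1}]\simeq\sorLie[\W_\kk^{-1}].
\]
The inclusion $\sorLie\subset\srLie$ has the right adjoint $A^1$. By~\eqref{eq:NA}, this functor preserves weak equivalences, and the counit $A^1L\to L$ is a weak equivalence exactly when $L$ is connected. Therefore $\sorLie[\W^{-1}]$ is the full subcategory of connected objects of $\sL$. If $L$ is connected, then $Q\pi_0L_\xi L\cong Q\pi_0L=0$, so $L_\xi L$ is connected by Proposition~\ref{prop:telescope}(2). Thus $L_\xi$ restricts to a reflection of this subcategory onto $\sL_{\xi,0}$, which inverts exactly the $\kk$-equivalences. It follows that $\sorLie[\W_\kk^{-1}]\simeq\sL_{\xi,0}$.
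\end{proof}

\end{document}
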